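\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[left=3cm, right=3cm, bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Chow}{\operatorname{Chow}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\shf}[1]{\mathscr{#1}}
\newcommand{\Kb}{\overline{K}}

\title[Companion Matrices and the Image of the Hitchin Morphism]{Companion Matrices and the Image of the Hitchin Morphism for Algebraic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Song and Sun proved that on a smooth projective surface every spectral datum comes from a Higgs bundle, which settles a conjecture of Chen and Ng\^o for ${\rm GL}_n$ in dimension two. We give a short proof of this theorem by linear algebra. Over the function field, the components of the Higgs field are interpolation polynomials in one companion matrix. The vector bundle is the largest subsheaf of the trivial bundle that this field preserves. No spectral cover is constructed, and the spectral datum is not decomposed.
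\end{abstract}

\maketitle

\section{Introduction}

The ground field $k$ is algebraically closed of characteristic zero, and varieties are irreducible. For a smooth projective variety $X$, write $\shf{M}_X$ for the moduli stack of rank $n$ Higgs bundles on $X$. The coefficients of the characteristic polynomial define the Hitchin morphism
\[
h_X:\shf{M}_X\rightarrow \shf{B}_X=\bigoplus_{i=1}^n H^0(X,S^iT^*_X),
\]
due to Hitchin \cite{Hit87} for curves and to Simpson \cite{Sim} in general. It is surjective for curves. In higher dimension, the components of a Higgs field must commute, and this restricts the characteristic polynomial. Chen and Ng\^o \cite{CN} expressed the restriction by a closed subscheme
\[
\shf{A}_X={\rm Sect}(X,\Chow^n(T^*_X/X))\subseteq \shf{B}_X,
\]
\emph{the space of spectral data}. They factored $h_X$ through a morphism $sd_X:\shf{M}_X\rightarrow\shf{A}_X$ and made a conjecture, whose ${\rm GL}_n$ case reads as follows.

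\begin{conj}[Conjecture 5.2 in \cite{CN}]\label{conj}
Each $a\in\shf{A}_X(k)$ is the spectral datum of a Higgs bundle.
\end{conj}

On surfaces, Chen and Ng\^o proved this for generically multiplicity-free $a$, using the Hilbert scheme of points to build a Cohen-Macaulay spectral cover \cite[Theorems 7.1 and 7.3]{CN}. Song and Sun \cite{SS} then proved it for all $a$. They normalized the closures of the strata of the relative Chow variety, and so decomposed $a$ into spectral data of the kind treated in \cite{CN}. The purpose of this article is to give an elementary proof of their theorem.

\begin{thm}[Theorem \ref{main}]
For a smooth projective surface $X$ and any rank $n\geq 1$, the Hitchin morphism $h_X$ has image $\shf{A}_X$. Equivalently, $sd_X$ is surjective.
\end{thm}

The simplest earlier proof known to us goes through reflexive sheaves. He, Liu and Mok \cite[Proposition 3.5]{HLM} showed that, in any dimension, each spectral datum comes from a reflexive Higgs sheaf, and on a smooth surface such a sheaf is locally free. Patel and Weissmann \cite[\S 2 and \S 3]{PW} obtain this result as follows. They factor $a$ into irreducible spectral data, and prove that the spectral cover of each factor has exactly one component dominating $X$, which is generically reduced. They normalize this component, push forward its structure sheaf, and identify the characteristic polynomial by the spectral correspondence of \cite{CN}. The direct sum over the factors is the required sheaf. Sheshmani, Wang and Xia \cite{SWX} also use decomposition and normalized spectral covers on surfaces.

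The proof below uses none of these constructions. It treats all spectral data at once, whether or not they are irreducible or multiplicity-free, and it has two steps. Let $K$ be the function field of $X$. Over $\Kb$, a spectral datum is a list of covectors $\lambda_1,\dots,\lambda_n$, with repetitions allowed.
\begin{enumerate}
\item Choose a rational vector field $u$ on which distinct covectors of the list take distinct values, and let $C$ be the companion matrix of $\prod_i(t-\lambda_i(u))$. For a rational vector field $v$, put
\[
\theta(v)=g_v(C),
\]
where $g_v$ is the Lagrange polynomial with $g_v(\lambda_i(u))=\lambda_i(v)$. This is a Higgs field on $\cO_X^{n}$ with the correct characteristic polynomial, but it may have poles (Proposition \ref{generic}).
\item Let $E$ be the largest subsheaf of $\cO_X^{n}$ preserved by $\theta$. By the Cayley-Hamilton theorem, $E$ has rank $n$ and is locally the kernel of a map of vector bundles. As $X$ is a smooth surface, $E$ is a vector bundle (Proposition \ref{lattice}).
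\end{enumerate}
The notation is set up in \S 2, the two steps are carried out in \S 3, and the theorem is deduced in \S 4.

Each ingredient is classical, and our contribution is to combine them for this problem. Companion matrices underlie the Hitchin section for curves \cite{Hit92}. Writing all coordinates of a finite set of points in terms of one separating coordinate goes back to Kronecker, and is standard in polynomial system solving (see \cite{Rou}). Passing from an integral characteristic polynomial to an invariant lattice is familiar from the properness of the Hitchin morphism (cf.\ \cite{Nit}). Finally, dimension two enters as it does in the earlier proofs: on a smooth surface, second syzygies (equivalently, reflexive sheaves) are locally free.

\section{Higgs Bundles, Hitchin Base and Spectral Data}

In this section, we recall the definitions and restate them at the generic point. Let $X$ be a smooth projective variety with function field $K$, and fix an algebraic closure $\Kb$. Denote by $T$ and $V$ the generic fibers of the tangent and cotangent bundles $T_X$ and $T^*_X$. They are dual $K$-vector spaces. Since $K$ is infinite, we may identify $S^iV$ with the space of homogeneous polynomial functions of degree $i$ on $T$. We put $\overline{V}=V\otimes_K\Kb$.

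\subsection*{Higgs bundles and the Hitchin base}
A \emph{Higgs bundle} of rank $n$ is a vector bundle $E$ of rank $n$ with an $\cO_X$-linear map $\theta:T_X\rightarrow\mathcal{E}nd(E)$ whose values commute with each other. The last requirement is the condition $\theta\wedge\theta=0$.

Since $H^0(X,S^iT^*_X)\subseteq S^iV$, a point $a=(a_1,\dots,a_n)\in\shf{B}_X(k)$ is determined by the polynomial
\[
P_a=t^n-a_1t^{n-1}+\dots+(-1)^na_n\in S(V)[t].
\]
We write $P_a(t,v)\in K[t]$ for the result of evaluating the coefficients at $v\in T$. Thus $h_X(E,\theta)=a$ if and only if, on the generic fiber of $E$,
\begin{equation}\label{charpoly}
\det(t-\theta(v))=P_a(t,v)\quad\text{for all } v\in T.
\end{equation}

\subsection*{Spectral data}
The relative Chow variety $\Chow^n(T^*_X/X)$ is the quotient of the $n$-fold fiber product of $T^*_X$ over $X$ by the symmetric group. Its geometric points are unordered $n$-tuples of covectors at a geometric point of $X$. By a theorem of Weyl (see \cite[Theorem 4.1]{CN}), the elementary symmetric polynomials embed it as a closed subscheme in the total space of $\bigoplus_{i=1}^nS^iT^*_X$. A \emph{spectral datum} is a section of $\Chow^n(T^*_X/X)\rightarrow X$, and Weyl's embedding defines the inclusion $\shf{A}_X\subseteq\shf{B}_X$.

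\begin{lem}\label{split}
A point $a\in\shf{B}_X(k)$ is a spectral datum if and only if
\[
P_a=(t-\lambda_1)\cdots(t-\lambda_n)\quad\text{for some }\lambda_1,\dots,\lambda_n\in\overline{V}.
\]
\end{lem}

\begin{proof}
Such a factorization exists exactly when the section $a$ sends the geometric generic point of $X$ into $\Chow^n(T^*_X/X)$. The preimage of $\Chow^n(T^*_X/X)$ under $a$ is a closed subscheme of the integral scheme $X$, so it equals $X$ if and only if it contains the generic point.
\end{proof}

\section{Rational Higgs fields}

By a \emph{rational Higgs field} we mean a $K$-linear map $\theta:T\rightarrow\Mat_n(K)$ whose values commute with each other. In \S 3.1, we attach a rational Higgs field to any spectral datum. In \S 3.2, we find a vector bundle on which it has no poles.

\subsection{Over the function field}

\begin{prop}\label{generic}
For every $a\in\shf{A}_X(k)$, there is a rational Higgs field $\theta$ satisfying \eqref{charpoly}.
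\end{prop}

\begin{proof}
Write $P_a=\prod_{i=1}^n(t-\lambda_i)$ as in Lemma \ref{split}. The set $\Lambda=\{\lambda_1,\dots,\lambda_n\}$, which may have fewer than $n$ elements, is the set of roots of $P_a$ in the domain $S(\overline{V})$. As $P_a$ is defined over $K$, the group ${\rm Gal}(\Kb/K)$ permutes $\Lambda$.

Choose $u\in T$ such that the values $\lambda(u)$, $\lambda\in\Lambda$, are pairwise distinct. This is possible because $K$ is infinite and $u$ only has to avoid finitely many proper subspaces of $T$. For $v\in T$, let $g_v\in\Kb[t]$ be the unique polynomial of degree less than $|\Lambda|$ such that
\[
g_v(\lambda(u))=\lambda(v)\quad\text{for all }\lambda\in\Lambda.
\]
By uniqueness, $g_v$ depends $K$-linearly on $v$. The Galois group permutes the pairs $(\lambda(u),\lambda(v))$, so uniqueness also shows that it fixes $g_v$. Since the characteristic is zero, it follows that $g_v\in K[t]$.

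Let $C\in\Mat_n(K)$ be the companion matrix of $P_a(t,u)$, and set
\[
\theta(v)=g_v(C).
\]
These matrices commute and depend $K$-linearly on $v$. Over $\Kb$, the matrix $C$ is conjugate to a triangular matrix with diagonal $\lambda_1(u),\dots,\lambda_n(u)$. The same conjugation makes $g_v(C)$ triangular with diagonal $\lambda_1(v),\dots,\lambda_n(v)$, which gives \eqref{charpoly}.
\end{proof}

\subsection{Over the surface}

We need one fact from commutative algebra: a regular local ring of dimension $d$ has global dimension $d$ \cite[Theorem 19.2]{Mat}. It implies that \emph{on a smooth surface, the kernel of a map of vector bundles is a vector bundle}. Indeed, the kernel is coherent, and each of its stalks is a second syzygy of the corresponding stalk of the cokernel, hence is projective and so free.

\begin{prop}\label{lattice}
Suppose that $\dim X=2$. Let $\theta$ be a rational Higgs field satisfying \eqref{charpoly} for some $a\in\shf{B}_X(k)$. Then there is a locally free subsheaf $E\subseteq\cO_X^{n}$ of rank $n$ such that $\theta(T_X)E\subseteq E$.
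\end{prop}

\begin{proof}
For a nonempty open set $U\subseteq X$, let $E(U)$ consist of those $e\in\cO_X(U)^n\subseteq K^n$ such that
\begin{equation}\label{defE}
\theta(w_1)\cdots\theta(w_m)\,e\in\cO_{X,x}^{n}\quad\text{for all } x\in U,\ m\geq 0,\ w_1,\dots,w_m\in T_{X,x}.
\end{equation}
Here $T_{X,x}\subseteq T$ is the stalk of the tangent sheaf. By its definition, $E$ is an $\cO_X$-submodule of $\cO_X^{n}$ with $\theta(T_X)E\subseteq E$.

To see that $E$ is locally free of rank $n$, take an affine open set $U=\Spec R$ on which $T_X$ has a basis $v_1,v_2$, and put $A=\theta(v_1)$, $B=\theta(v_2)$. Since $A$ and $B$ commute, each product of matrices in \eqref{defE} is an $\cO_{X,x}$-linear combination of the monomials $A^pB^q$. By \eqref{charpoly}, the characteristic polynomials of $A$ and $B$ lie in $R[t]$, because the $a_i$ are regular. So by the Cayley-Hamilton theorem, every monomial is an $R$-linear combination of the $n^2$ monomials with $0\leq p,q<n$. It therefore suffices to impose \eqref{defE} for these.

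Stack these $n^2$ matrices into one matrix of size $n^3\times n$, and write it as $\delta^{-1}N$, where $0\neq\delta\in R$ and $N$ has entries in $R$. Then
\[
E|_U=\{\,e\in\cO_U^{n}\mid Ne\in\delta\,\cO_U^{n^3}\,\}.
\]
Hence $e\mapsto(e,\delta^{-1}Ne)$ identifies $E|_U$ with the kernel of
\[
\cO_U^{n}\oplus\cO_U^{n^3}\longrightarrow\cO_U^{n^3},\qquad (e,f)\longmapsto Ne-\delta f,
\]
and so $E|_U$ is a vector bundle. Its rank is $n$, since $\delta\,\cO_U^{n}\subseteq E|_U\subseteq\cO_U^{n}$.
\end{proof}

\section{Surjectivity of the spectral data morphism for surfaces}

We now deduce the theorem of Song and Sun, and then illustrate the construction in rank two.

\begin{thm}\label{main}
For a smooth projective surface $X$ and any rank $n\geq 1$, the Hitchin morphism $h_X$ has image $\shf{A}_X$. Equivalently, $sd_X$ is surjective.
\end{thm}

\begin{proof}
Given $a\in\shf{A}_X(k)$, take $\theta$ from Proposition \ref{generic} and $E$ from Proposition \ref{lattice}. Then $(E,\theta)$ is a Higgs bundle of rank $n$ with generic fiber $(K^n,\theta)$, and $h_X(E,\theta)=a$ by \eqref{charpoly}.

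The opposite inclusion is due to Chen and Ng\^o, and can be seen as follows. For any Higgs bundle $(E,\theta)$, the commuting endomorphisms $\theta(v)$, $v\in T$, can be made simultaneously triangular over $\Kb$. The diagonal entries are linear in $v$, so $h_X(E,\theta)$ is a spectral datum by Lemma \ref{split}.

This proves the statement for $k$-points. For points with values in an algebraically closed extension $k'$ of $k$, apply the same argument to the surface $X_{k'}$.
\end{proof}

The construction of $(E,\theta)$ makes no use of projectivity, so we can try it on the affine plane.

\begin{exmp}
Let $X=\Spec k[x,y]$ and $P_a=t^2-q\omega^2$, where $\omega=x\,dx+y\,dy$ and $0\neq q\in k[x,y]$. The roots $\pm\sqrt{q}\,\omega$ are separated by $u=\partial_x$. We find $g_{\partial_x}=t$ and $g_{\partial_y}=(y/x)t$, so that
\[
\theta(\partial_x)=C=\begin{pmatrix}0&qx^2\\ 1&0\end{pmatrix},\qquad
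\theta(\partial_y)=\begin{pmatrix}0&qxy\\ y/x&0\end{pmatrix}.
\]
The product of these matrices is the scalar $qxy$. The only condition on a section $(e_1,e_2)$ of $\cO_X^2$ is therefore that $(y/x)e_1$ be regular, and $E=x\cO_X\oplus\cO_X$. In the basis $(x,0)$, $(0,1)$ of $E$, the pole disappears:
\[
\theta=\begin{pmatrix}0&q\\ 1&0\end{pmatrix}\omega.
\]
\end{exmp}

\begin{rem}
If $X$ has arbitrary dimension $d$, the proof of Proposition \ref{lattice}, with monomials in $d$ matrices, still shows that $E$ has rank $n$ and is locally the kernel of a map of vector bundles. Such a kernel is reflexive \cite[Proposition 1.1]{Har}, so we also recover the result of \cite{HLM,PW} quoted in the introduction. Local freeness cannot be achieved in general: He, Liu and Zhang \cite{HLZ} have constructed counterexamples to Conjecture \ref{conj} over $\mathbb{C}$ in every dimension $d\geq 9$.
\end{rem}

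\end{document}
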